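\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\bi}{\mathbf i}
\newcommand{\ba}{\mathbf a}
\newcommand{\sW}{\mathsf W}
\newcommand{\ot}{\otimes}
\newcommand{\Uqg}{U_q(\widehat{\mathfrak g})}
\newcommand{\Uqgp}{U'_q(\widehat{\mathfrak g})}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\wt}{wt}

\begin{document}
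\begin{center}
{\Large\bf Weight functions are determined by their coproducts}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Universal weight functions are families of series that obey the coproduct rule of off-shell Bethe vectors. Enriquez, Khoroshkin and Pakuliak produced one by projecting products of Drinfeld currents. For every untwisted quantum affine algebra we find all of them: each comes from the projection, in exactly one way, by a rescaling and a gauge transformation. In irreducible finite dimensional representations, uniqueness also holds at individual values of the Bethe parameters. Finally, the rule need not be prescribed. A normalized natural construction of vectors has a finite coproduct if and only if it is a finite combination of Laurent coefficients of Bethe vectors.
\end{abstract}

\section{Introduction}

Off-shell Bethe vectors are vectors in a representation of a quantum affine algebra that depend rationally on auxiliary parameters. For $U_q(\widehat{\mathfrak{gl}}_N)$ they come from the nested Bethe ansatz \cite{KR}. As weight functions, they enter the integral formulas for solutions of the qKZ equations \cite{TV}. Their basic property is a coproduct rule: a Bethe vector of $V\ot V'$ is a sum, over the ways of sharing the parameters between the factors, of tensor products of Bethe vectors of $V$ and $V'$.

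Enriquez, Khoroshkin and Pakuliak took this rule as the definition of a universal weight function. Their main theorem \cite[Theorem 3]{EKP} says that such a function exists for each untwisted quantum affine algebra, namely the projection $P(f_{i_1}(z_1)\cdots f_{i_n}(z_n))$. It does not say how many there are, nor whether two constructions that obey the rule must agree. For $\mathfrak{gl}_N$, the projections were compared with the nested Bethe vectors by explicit computation in \cite{KPT,KP,OPS}. Other descriptions of Bethe vectors use additional structure. Examples are stable envelopes \cite{AO} and, for Yangians of classical type, the defining relations of \cite{LPR1,LPR2}.

We show that the coproduct alone is enough, in three senses.

First, we strengthen the existence theorem to a classification (Theorem \ref{th1}). Modulo a free action of an explicit gauge group, the universal weight functions of $\Uqg$ depend on $r=\operatorname{rk}\mathfrak g$ complex numbers. At level zero they depend on $r$ series in one variable. In particular, the projection is the only universal weight function which has the correct weights and the correct terms in one variable.

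Second, uniqueness needs neither universality nor formal variables (Theorem \ref{th2}). It holds for vectors given only in irreducible finite dimensional representations and at a single value of the parameters, which may be resonant.

Third, the rule is itself forced. Consider any natural construction of a vector from a highest weight vector, normalized as in \eqref{norm} below. If both extreme terms of its coproduct are multiples of the vector itself, then there are Bethe parameters that account for the multipliers. When these are finite and nonzero, the vector is the Bethe vector up to a scalar, unless they contain a wheel; that exception is necessary (Theorem \ref{th3}). More generally, the constructions whose coproduct is a finite sum of any shape are exactly the finite combinations of Laurent coefficients of Bethe vectors (Theorem \ref{th4}).

The proofs rest on one observation. Matrix coefficients of Bethe vectors are symmetric functions, and any competing construction is a linear form on these functions. Exchanging two tensor factors multiplies a matrix coefficient by a symmetric function, and these multipliers generate the whole ring. Hence the linear form is supported at points. The realization of dual spaces by symmetric functions is that of the Feigin--Odesskii shuffle algebra, see \cite{E,NT}. The view of a Bethe vector as an evaluation functional on such a space appears in \cite{FJMM}. We use the existence theorem of \cite{EKP} and do not reprove it.

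Section 2 collects facts on symmetric functions. Section 3 recalls what we need about $\Uqg$. The four theorems are stated and proved in Section 4. The examples of Section 5 show that two of the hypotheses cannot be removed.

\section{Symmetric functions}

Throughout, $q\in\CC^\times$ is not a root of unity, and $\mathfrak g$ is a simple Lie algebra with simple roots $\alpha_1,\dots,\alpha_r$ and Cartan matrix $(a_{ij})$. We write $(\alpha_i,\alpha_j)=d_ia_{ij}$, $q_i=q^{d_i}$ and $c_{ij}=q^{-(\alpha_i,\alpha_j)}$. Set
$$
\omega_{ii}(z,w)=\frac{z-c_{ii}w}{z-w},\qquad
\omega_{ij}(z,w)=\begin{cases}\operatorname{sgn}(j-i)\,(z-c_{ij}w),&a_{ij}<0,\\ 1,&a_{ij}=0,\end{cases}
$$
$$
g_{ij}(z,w)=\frac{c_{ij}z-w}{z-c_{ij}w}=\frac{\omega_{ji}(w,z)}{\omega_{ij}(z,w)}.
$$

Fix a word $\bi=(i_1,\dots,i_n)$ of weight $\beta=\sum_k\alpha_{i_k}=\sum_in_i\alpha_i$. The variable $z_k$ has \emph{colour} $i_k$. We omit colour indices that can be read from the variables, as in $\omega(z_k,z_l)$. A function is \emph{symmetric} if it is invariant under colour preserving permutations, and $\Sym$ is the sum over these permutations. Put
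$$
D=\prod_{k<l,\ i_k=i_l}(z_k-z_l),\qquad Q_i(a)=\prod_{k:\,i_k=i}(z_k-a).
$$
For an $r$-tuple of functions $\lambda=(\lambda_j(z))$, put $\Phi_\lambda=\prod_k\lambda(z_k)$. For $a\in\CC^\times$, let $\lambda^{i,a}$ be the tuple whose $i$th entry is $(q_iz-q_i^{-1}a)/(z-a)$ and whose other entries are $1$. We abbreviate
$$
\Phi_{i,a}=\Phi_{\lambda^{i,a}}=q_i^{n_i}\,Q_i(q_i^{-2}a)/Q_i(a).
$$

\subsection{The local case}\label{local}

Let $K\supset\CC$ be a field and $\tau\in(K^\times)^n$. Let $\cO$ be the local ring of fractions $p/p'$, where $p,p'\in\CC[z_1,\dots,z_n]$ are symmetric and $p'(\tau)\ne0$. Fix infinite sets $Z_1,\dots,Z_r\subset\CC^\times$ that meet none of the cosets $q^\ZZ\tau_k$.

\begin{lemma}\label{cramer}
Every element of $\cO$ is a fraction $p/p'$, where $p,p'$ are polynomials in the $\Phi_{i,a}$, $a\in Z_i$, and $p'(\tau)\ne0$.
\end{lemma}

\begin{proof}
These fractions form a ring in which every element that is nonzero at $\tau$ is invertible. So it suffices to treat the coefficients of $Q_i$. Regard
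$$
q_i^{n_i}Q(q_i^{-2}a)=\Phi_{i,a}\,Q(a),\qquad a\in Z_i,
$$
as a linear system for the $n_i$ lower coefficients of a polynomial $Q$ with leading term $(-a)^{n_i}$. The polynomial $Q_i$ is a solution. At $z=\tau$ it is the only one, because the ratio of two solutions is a rational function invariant under $a\mapsto q_i^{-2}a$, hence constant. Thus some minor of size $n_i$ is nonzero at $\tau$, and Cramer's rule applies.
\end{proof}

For $\pi\in\mathfrak S_n$ define the shuffle map
$$
\Sh_\pi(\varphi)=\Sym\Big(\varphi\prod_{k<l}\omega(z_{\pi(l)},z_{\pi(k)})\Big).
$$
Antisymmetric polynomials are divisible by $D$, so this is an $\cO$-linear map $\cO[z_1,\dots,z_n]\to\cO$. Let $\cI\subset\cO$ be the sum of the images of these maps. For $\ba=(a_1,\dots,a_n)$ with $a_k\in Z_{i_{\pi(k)}}$, put
$$
\varphi_{\pi,\ba}=\prod_{k=1}^n\Big(\frac{a_k}{z_{\pi(k)}-a_k}\prod_{l>k}\lambda^{i_{\pi(l)},a_l}(z_{\pi(k)})\Big).
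$$

\begin{lemma}\label{chain}
The ideal $\cI$ is generated by the functions $\Sh_\pi(\varphi_{\pi,\ba})$. It contains $\Sh_\pi(\varphi)$ for every Laurent polynomial $\varphi$.
\end{lemma}

\begin{proof}
Let $z_k$ have colour $i$. Since $Q_i(z_k)=0$, the ring $\cO[z_k]$ is spanned over $\cO$ by $1,\dots,z_k^{n_i-1}$, and
$$
\frac{Q_i(a)}{z_k-a}=\frac{Q_i(a)-Q_i(z_k)}{z_k-a}.
$$
So $z_k-a$ is a unit of $\cO[z_k]$ whenever $Q_i(a)$ is nonzero at $\tau$. Taking $a=0$ gives the second statement.

The right hand side is a polynomial in $a$. Up to sign, its coefficients are monic polynomials in $z_k$ of degrees $0,\dots,n_i-1$. Hence the $(z_k-a)^{-1}$, $a\in Z_i$, span $\cO[z_k]$ over $\cO$. The $k$th factor of $\varphi_{\pi,\ba}$ does not involve $a_1,\dots,a_{k-1}$, and the product over $l>k$ in it is a unit of $\cO[z_{\pi(k)}]$. Varying first $a_1$, then $a_2$, and so on, we see that the $\varphi_{\pi,\ba}$ span $\cO[z_1,\dots,z_n]$.
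\end{proof}

We say that $\tau$ \emph{contains a wheel} if, for some $i,j$ with $a_{ij}<0$, it has a coordinate $s$ of colour $j$ and coordinates $q_i^{a_{ij}}s,\,q_i^{a_{ij}+2}s,\dots,q_i^{-a_{ij}}s$ of colour $i$. For generic $q$ the next lemma also follows from \cite{NT}.

\begin{lemma}\label{wheel}
If $\tau$ contains no wheel, then $\cI=\cO$.
\end{lemma}

\begin{proof}
Draw an arrow $k\to l$ if $a_{i_ki_l}\ne0$ and $\tau_l=c_{i_ki_l}\tau_k$. An arrow inside colour $i$ multiplies the coordinate by $q_i^{-2}$. An arrow between colours $i\ne j$ multiplies it by $q_i^{-a_{ij}}$. We claim that there is no oriented cycle.

Along a cycle the exponents of $q$ add up to zero, so both kinds of arrows occur. Take a maximal run of $m\ge1$ arrows inside a colour $i$, entered from colour $j$ and left to colour $j'$. As there is no wheel, $m<-a_{ij}$ and $m<-a_{ij'}$. Thus $\alpha_i$ is short and $\alpha_j,\alpha_{j'}$ are long, so no arrow is adjacent to two runs. The run and its two adjacent arrows have total exponent $d_i(-a_{ij}-a_{ij'}-2m)>0$. All remaining arrows have positive exponents, which is a contradiction.

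We can therefore choose $\pi$ with no arrow $\pi(k)\to\pi(l)$ for $k<l$. Then $\Sh_\pi(\varphi)=\Sym(\varphi N/D)$, where $N$ is a polynomial and $N(\tau)\ne0$. Polynomials form a free module over symmetric polynomials, and $\Sym(\varphi\psi/D)$ is a perfect pairing on it \cite[Ch.~V]{M}. For dual bases $\varphi_s,\psi_s$ we get $N=\sum_s\Sh_\pi(\varphi_s)\psi_s$. So some $\Sh_\pi(\varphi_s)$ is nonzero at $\tau$.
\end{proof}

\subsection{The global case}\label{global}

Let $Z\subset\CC^\times$ be nonempty with $qZ=Z$, and put $\Omega=\mathbb P^1(\CC)\setminus Z$. Let $\widetilde\cR$ be the span of the products $\prod_k\varphi_k(z_k)$, where each $\varphi_k$ is rational and regular on $\Omega$. Let $\cR$ be its symmetric part.

Fix $a_0\in Z$ and put $u_k=(z_k-a_0)^{-1}$. Then $\widetilde\cR$ and $\cR$ are the localizations of $\CC[u_1,\dots,u_n]$ and of its symmetric part at the same multiplicative set. So $\cR$ is a Noetherian domain and $\widetilde\cR$ is a finite $\cR$-module. The characters of $\cR$ are the points of $\Omega^n$, up to colour preserving permutations.

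\begin{lemma}\label{generate}
The algebra $\cR$ is generated by the $\Phi_{i,a}$, $a\in Z$.
\end{lemma}

\begin{proof}
Telescoping products give $Q_i(q_i^{-2m}a)/Q_i(a)$ for all $m\ge0$. Their span contains $e/Q_i(a)$ for each elementary symmetric polynomial $e$ in the variables of colour $i$, including $e=1$. Any element of $\cR$ has the form $F/\prod_i\prod_{s=1}^NQ_i(a_s)$, where $a_s\in Z$ and $F$ is symmetric of degree at most $N$ in each variable. Such an $F$ is a combination of products with $N$ elementary factors of each colour.
\end{proof}

Put $\cM_m=(u_1\cdots u_n)^{-m}\widetilde\cR$. A \emph{Laurent coefficient} at $\tau\in\Omega^n$ is a coefficient of the expansion in the coordinates $z_k-\tau_k$, with $z_k^{-1}$ used when $\tau_k=\infty$.

\begin{lemma}\label{finite}
Let $\ell$ be a linear form on an $\cR$-submodule $\mathcal N\subset\cM_m$. The forms $F\mapsto\ell(pF)$, $p\in\cR$, span a finite dimensional space if and only if $\ell$ is a finite combination of Laurent coefficients at points of $\Omega^n$.
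\end{lemma}

\begin{proof}
The `if' part is the Leibniz rule, since the orders of poles at infinity are bounded. Conversely, $\ell$ vanishes on $\mathfrak a\mathcal N$ for an ideal $\mathfrak a\subset\cR$ of finite codimension. By the Artin--Rees lemma, $\mathcal N\cap\mathfrak a^N\cM_m\subset\mathfrak a\mathcal N$ for some $N$. So $\ell$ comes from a form on $\cM_m/\mathfrak a^N\cM_m$. The ideal $\mathfrak a^N\widetilde\cR$ has finite codimension, hence contains a nonzero polynomial $h_k(u_k)$ for each $k$. The quotient $\cM_m/\sum_kh_k\cM_m$ is a tensor product of spaces of finite jets in one variable, at the zeros of the $h_k$ in $\Omega$. Its dual is spanned by Laurent coefficients.
\end{proof}

\section{The quantum affine algebra}

\subsection{Borel subalgebras and the projection}

We follow the conventions of \cite[Section 3]{EKP}. The algebra $\Uqg$ has currents $e_i(z)$, $f_i(z)=\sum_mf_i[m]z^{-m}$ and $\psi_i^\pm(z)$, a central element $C$ and a grading element $q^d$. Setting $C=1$ and dropping $q^d$ gives $\Uqgp$. We have
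\begin{equation}\label{ff}
(z-c_{ij}w)f_i(z)f_j(w)=(c_{ij}z-w)f_j(w)f_i(z),
\end{equation}
and the two currents commute if $a_{ij}=0$. Put $f_i^+(z)=\sum_{m>0}f_i[m]z^{-m}$ and $\phi_i(z)=\psi_i^+(Cz)$. Then $\phi_i(z)f_j(w)=g_{ij}(z,w)f_j(w)\phi_i(z)$, expanded in $w/z$. With $C_2=1\ot C$, the Drinfeld coproduct reads
\begin{equation}\label{drinfeld}
\Delta^{(D)}f_i(z)=1\ot f_i(z)+f_i(C_2^2z)\ot\phi_i(z),\qquad
\Delta^{(D)}\phi_i(z)=\phi_i(C_2^2z)\ot\phi_i(z).
\end{equation}

Let $U_e$ and $U_f$ be generated by the $e_i[m]$ and the $f_i[m]$ respectively, with $f_i[m]$ of weight $-\alpha_i$ and degree $m$. Let $U_f^-$ be generated by the $f_i[m]$ with $m\le0$. Put $U_f^+=U_f\cap U_q(\mathfrak b_+)$, where $U_q(\mathfrak b_+)$ is the standard Borel subalgebra. Let $\cH_0$ be the commutative algebra freely generated by $C^{\pm1}$, the $\psi_i^+[0]^{\pm1}$ and the $\psi_i^+[m]$, $m>0$. Adjoining $q^{\pm d}$ gives $\cH$. For $\Uqgp$, omit $C$ and $q^d$. We quote three facts from \cite{EKP}.

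\begin{itemize}
\item[(P1)] The product maps $U_f^-\ot U_f^+\to U_f$ and $U_f\ot\cH\to U_F:=U_f\cH$ are bijective. The components of $U_f^+$ of fixed weight and degree are finite dimensional. Put $U_F^+=U_f^+\cH$. The projection $P:U_F\to U_F^+$ is given by $P(f_-f_+)=\varepsilon(f_-)f_+$ for $f_-\in U_f^-$, $f_+\in U_F^+$.

\item[(P2)] Let $J$ be the left ideal of $U_q(\mathfrak b_+)$ generated by the $e_i[m]$, $m\ge0$. Then $\cC=U_q(\mathfrak b_+)/J$ is identified with $U_F^+$ as a right $\cH_0$-module. The standard coproduct induces a coproduct $\Delta$ on $\cC$, and $\Delta\circ P=(P\ot P)\circ\Delta^{(D)}$ \cite[Theorem 4]{EKP}.

\item[(P3)] Let $\xi$ be a linear form on $U_f^+$ supported in one weight and one degree. Then $\xi\circ P=\langle y,\cdot\rangle$ on $U_f$ for some $y\in U_e$, where $\langle\,,\rangle$ is the Drinfeld pairing. Up to a constant, pairing with $e_{j_n}[m_n]\cdots e_{j_1}[m_1]$ means iterating $\Delta^{(D)}$ and applying to the $k$th factor the form $f_{j_k}(z)h\mapsto z^{m_k}\varepsilon(h)$, $h\in\cH$, extended by zero to other weights.
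\end{itemize}

Fact (P3) restates the properties (H4) and (H6) of \cite[Sections 3.4, 3.5]{EKP}. In the notation used there, $U_E^-$ is orthogonal to $\ker P$ and pairs nondegenerately with $U_F^+$. In the pairing with $U_f$, a Cartan factor to the right of $y$ contributes only its counit.

\subsection{Finite dimensional representations}

A \emph{pointed module} is a finite dimensional $\Uqgp$-module $V$ of type $1$ with a vector $v\ne0$ such that $e_i[m]v=0$ for $m\ge0$ and $\psi_i^+(z)v=\lambda_i(z)v$. We call $\lambda$ its highest weight. We do not require that $v$ generate $V$. Morphisms preserve the marked vectors. We write $v^*$ for a linear form with $v^*(v)=1$ that kills the weight spaces other than that of $v$. Primes refer to a second module. The following facts are standard \cite{CP,C,CH}.

\begin{itemize}
\item[(R1)] The series $f_i^+(z)v$ is rational, with poles in $\CC^\times$, and $\Uqgp v=U_f^+v$. Both statements hold because the modes of $e_i(z)$ and $f_i(z)$ satisfy on $V$ a linear recurrence with nonzero constant term. Applying $e_i[0]$ shows that every pole of $\lambda_i$ is a pole of $f_i^+(z)v$.

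\item[(R2)] The pair $(V\ot V',v\ot v')$ is pointed, of highest weight $\lambda\lambda'$. An irreducible pointed module is determined by its highest weight. The fundamental module $V_i(a)$ has highest weight $\lambda^{i,a}$, and in it $f_j^+(z)v=\delta_{ij}\frac a{z-a}f_i[0]v$ with $f_i[0]v\ne0$.

\item[(R3)] For each irreducible $V_0$ there is a finite union $E$ of cosets of $q^\ZZ$ with the following property. If $a_1,\dots,a_s\notin E$ lie in distinct cosets, then $V_0\ot V_{j_1}(a_1)^{\ot m_1}\ot\dots\ot V_{j_s}(a_s)^{\ot m_s}$ is irreducible, in any order of the factors.
\end{itemize}

We call $V$ \emph{regular at} $\tau$ if, for every $k$, $f_{i_k}^+(z)v$ has no pole at $\tau_k$.

\section{Universal weight functions}

\subsection{The definition}

Put $\KK_n=\CC((z_n^{-1}))\cdots((z_1^{-1}))$. A \emph{family} $b$ with values in a vector space $A$ assigns to each word $\bi$ a series $b_\bi\in A((z_n^{-1}))\cdots((z_1^{-1}))$. For $I\subset\{1,\dots,n\}$, we write $b_I$ for the series of the corresponding subword, in the variables $z_k$, $k\in I$. Put $\phi_I=\prod_{k\in I}\phi(z_k)$.

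Following \cite{EKP}, a \emph{universal weight function} is a $\cC$-valued family $W$ with $W_\emptyset=1$ and
\begin{equation}\label{rule}
\Delta W_\bi=\sum_{I_1\sqcup I_2=\{1,\dots,n\}}W_{I_1}(C_2^2z)\ot W_{I_2}(z)\,\phi_{I_1}\prod_{\substack{k\in I_1,\ l\in I_2\\ k<l}}g(z_k,z_l).
\end{equation}
By \cite[Theorem 3]{EKP}, for both $\Uqg$ and $\Uqgp$, an example is
$$
\sW_\bi=P\big(f_{i_1}(z_1)\cdots f_{i_n}(z_n)\big).
$$

The coefficients of the $\sW_\bi$ span $U_f^+$. Let $\lambda$ be a tuple of polynomials in $z^{-1}$ with nonzero constant terms. We define an operator $m_\lambda$ on $U_f^+$ as follows: take the component of $\Delta$ whose second factor has weight zero, and apply to that factor the character $C\mapsto1$, $\psi_i^+(z)\mapsto\lambda_i(z)$ of $\cH_0$. By \eqref{rule},
\begin{equation}\label{mult}
m_\lambda\sW_\bi=\Phi_\lambda\sW_\bi .
\end{equation}

\subsection{Functional properties}

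We use the normalization
$$
B=B_\bi=\prod_{k<l}\omega(z_k,z_l)\cdot\sW_\bi ,
$$
and call $Bv$ the \emph{Bethe vector} of a pointed module. The rule \eqref{rule} becomes
\begin{equation}\label{Brule}
B(v\ot v')=\sum_{I_1\sqcup I_2}B_{I_1}v\ot B_{I_2}v'\prod_{k\in I_1}\lambda'(z_k)\prod_{k\in I_1,\ l\in I_2}\omega(z_l,z_k).
\end{equation}
Its two extreme terms give, for $\xi\in V^*$ and $\xi'\in V'^*$,
\begin{equation}\label{extreme}
(v^*\ot\xi')B(v\ot v')=\xi'(Bv'),\qquad(\xi\ot v'^*)B(v\ot v')=\Phi_{\lambda'}\,\xi(Bv).
\end{equation}
Now iterate \eqref{Brule} in $V_{i_{\pi(1)}}(a_1)\ot\dots\ot V_{i_{\pi(n)}}(a_n)$, and let $\xi_{\pi,\ba}$ be the coefficient of $f_{i_{\pi(1)}}[0]v\ot\dots\ot f_{i_{\pi(n)}}[0]v$. We obtain
\begin{equation}\label{iterate}
\xi_{\pi,\ba}\big(B(v\ot\dots\ot v)\big)=\Sh_\pi(\varphi_{\pi,\ba}).
\end{equation}

Parts (i) and (iv) below are essentially \cite[Propositions 4.2, 4.3]{EKP}. Rationality of $Bv$ was deduced there from a conjecture; we give a direct argument.

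\begin{proposition}\label{functional}
\begin{itemize}
\item[(i)] The series $B$ is unchanged by simultaneous permutations of letters and variables, and has degree less than $n$ in each variable. A linear form on the weight $-\beta$ part of $U_f^+$ that kills $B$ is zero.
\item[(ii)] Let $p_i$ be the monic denominator of $f_i^+(z)v$. Then $\Phi_p\,Bv$ is a polynomial.
\item[(iii)] If $V$ is regular at $\tau\in(K^\times)^n$, then $\xi(Bv)\in\cI$ for all $\xi\in V^*$.
\item[(iv)] If in addition $\tau$ contains a wheel, then $B(\tau)v=0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The series $Y=DB$ is $\sW_\bi$ times a polynomial of degree less than $n$ in each variable. By \eqref{ff}, a permutation changes $Y$ only by the same sign as $D$. Only negative powers of $z_1$ occur in $\sW_\bi$. So $Y$ has degree less than $n$ in $z_1$, and hence in every variable. Its homogeneous components are therefore antisymmetric Laurent polynomials, and we may divide them by $D$. A form that kills $B$ kills $\sW_{\mathbf j}$ for every reordering $\mathbf j$ of $\bi$, so it is zero.

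(ii) We have $P(xf^+(z_n))=P(x)f^+(z_n)$. The series $f(z_n)-f^+(z_n)$ contains no negative powers of $z_n$. Hence neither does $p(z_n)Yv$. By symmetry, $\Phi_pYv$ contains no negative powers of any variable. By (i) it is a polynomial, and it is antisymmetric.

(iii) Let $\mu_i=z^{-\deg p_i}p_i$ and $\eta(x)=\xi(m_\mu(x)v)$. By \eqref{mult} and (ii), $\eta(B)=\Phi_\mu\,\xi(Bv)$ is a Laurent polynomial. So only finitely many homogeneous parts of $\eta$ contribute to it. By (P3) and \eqref{drinfeld}, each contribution is a combination of functions $\Sh_\pi(\varphi)$, with $\varphi$ a Laurent monomial; the computation is the one that gave \eqref{iterate}. These functions lie in $\cI$ by Lemma \ref{chain}, and $\Phi_\mu$ is a unit of $\cO$.

(iv) This is \cite[Proposition 4.3]{EKP}. The normalization used there differs from ours by a factor that does not vanish identically on the subspace defined by a wheel.
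\end{proof}

\subsection{The classification}

Define an associative product of families, and an operation $\Psi$ on scalar families, by
$$
(b*b')_\bi=\sum_{I_1\sqcup I_2}b_{I_1}b'_{I_2}\prod_{\substack{k\in I_1,\ l\in I_2\\ k<l}}g(z_k,z_l),\qquad
\Psi(\gamma)_\bi=\gamma_\bi(C^2z)\,\phi_\bi .
$$
In such products, elements of $\cH_0$ always act on $\cC$ from the right. The scalar families with $\gamma_\emptyset=1$ form a group $G$ under $*$, which we call the gauge group.

Let $\mathbb A=\CC$ in the case of $\Uqg$, and $\mathbb A=\CC((z^{-1}))$ in the case of $\Uqgp$. For $\kappa\in\mathbb A^r$, put $\sW^\kappa_\bi=\Phi_\kappa\sW_\bi$.

\begin{theorem}\label{th1}
The map
$$
(\kappa,\gamma)\longmapsto\Psi(\gamma)*\sW^\kappa*\gamma^{-1}
$$
is a bijection from $\mathbb A^r\times G$ onto the set of all universal weight functions. Those for which each $W_\bi$ has weight $-\sum_k\alpha_{i_k}$ are exactly the $\sW^\kappa$.
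\end{theorem}

The proof rests on a description of skew-primitive series.

\begin{proposition}\label{primitive}
Let $n\ge1$, and let $X\in\cC((z_n^{-1}))\cdots((z_1^{-1}))$ satisfy
\begin{equation}\label{skew}
\Delta X=1\ot X+X(C_2^2z)\ot\phi_\bi .
\end{equation}
Then $X=\gamma(C^2z)\phi_\bi-\gamma(z)+X'$ with $\gamma\in\KK_n$. Here $X'=0$ if $n\ge2$, and $X'\in\mathbb A\,f^+_{i_1}(z_1)$ if $n=1$.
\end{proposition}

\begin{proof}
The coproduct respects weights, so we may assume that $X\ne0$ has a single weight $-\nu$.

\emph{Let $\nu=0$.} Let $\cH'$ be generated by $C^{\pm1}$ and the coefficients of the $\psi_i^+[0]^{-1}\psi_i^+(z)$. Then $\cH$ is the direct sum of the subcoalgebras $\cH'h$, where $h$ runs over Laurent monomials in the $\psi_i^+[0]$ and $q^d$. Let $\varepsilon'$ be the counit on $\cH'$ and zero on the other summands. It kills $C^m\phi_\bi$ for all $m$, and $(\varepsilon'\ot\id)\Delta=(\id\ot\varepsilon')\Delta$. With $\gamma=-\varepsilon'(X)$, equation \eqref{skew} gives $X-\gamma(C^2z)\phi_\bi=-\gamma(z)$.

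\emph{Let $\nu\ne0$.} For $x\in U_f^+$ and $h\in\cH$, the component of $\Delta(xh)$ whose first factor has weight zero is $h^{(1)}\ot xh^{(2)}$. For $X$ this component is $1\ot X$. Applying the counit to $h^{(2)}$ shows that $X$ has coefficients in $U_f^+$. The other extreme component of \eqref{skew} now gives $m_\lambda X=\Phi_\lambda X$. Comparing with \eqref{mult} for constant $\lambda$, we get $\nu=\beta$.

Let $\xi$ run over the graded dual of the weight $-\beta$ part of $U_f^+$. By Proposition \ref{functional}(i), $\xi(B)$ is a symmetric Laurent polynomial that determines $\xi$. So $\ell(\xi(B))=\xi(X)$ defines a linear map $\ell$ with values in $\KK_n$. The $\Phi_\lambda$ span the ring $\Lambda$ of symmetric polynomials in the $z_k^{-1}$. Replacing $\xi$ by $\xi\circ m_\lambda$ shows that $\ell$ is a map of $\Lambda$-modules.

Any two elements $F,F'$ of its domain lie in $\Lambda$ after division by a power of $z_1\cdots z_n$. Therefore $F\ell(F')=F'\ell(F)$. It follows that $X=\kappa\sW_\bi$ for some $\kappa\in\KK_n$.

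If $n=1$, then \eqref{skew} reduces to $\kappa(C_2^2z)=\kappa(z)$, that is, $\kappa\in\mathbb A$. If $n\ge2$, the iterated coproduct of $X$ has no component of weights $(-\alpha_{i_1},\dots,-\alpha_{i_n})$. Take this component of $\kappa\sW_\bi$, apply the counit to the factors from $\cH$, and extract the coefficient of $f_{i_1}[m_1]\ot\dots\ot f_{i_n}[m_n]$. We get
$$
\kappa\sum_\pi g_\pi\prod_kz_{\pi(k)}^{-m_k}=0\qquad\text{for all }m_1,\dots,m_n>0.
$$
Here $\pi$ runs over colour preserving permutations, and each $g_\pi$ is a product of factors $g$, hence nonzero. Distinct characters of $\ZZ_{>0}^n$ are linearly independent, so $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
For a family $b$ put $\Psi_2(b)_\bi=b_\bi(C_2^2z)\ot\phi_\bi$. Then \eqref{rule} reads $\Delta W=\Psi_2(W)*(1\ot W)$. The operations $\Psi$ and $\Psi_2$ respect $*$, because $g$ is homogeneous of degree zero. Moreover $\Psi_2(\gamma)=1\ot\Psi(\gamma)$, and $\Delta\Psi(\gamma)=\Psi_2(\Psi(\gamma))$ by \eqref{drinfeld}. So if $W$ is a universal weight function and $W'=\Psi(\gamma)*W*\gamma^{-1}$, then
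$$
\Delta W'=\Psi_2(\Psi(\gamma)*W)*(1\ot W)*\gamma^{-1}=\Psi_2(W')*(1\ot W').
$$
Thus $G$ acts on universal weight functions. Each $\sW^\kappa$ satisfies \eqref{rule}, so the map is well defined.

Let $W$ be any universal weight function. Its weight zero part $W^0$ is one as well. Suppose that $W^0$ vanishes on nonempty words of length less than $n$. On words of length $n$ it then satisfies \eqref{skew}, so it equals $\Psi(b)-b$ for a scalar family $b$ supported in length $n$. Acting by $1-b$ removes these terms and changes nothing in smaller length. The product of these gauge transformations over all $n$ converges in $G$. So we may assume that $W^0$ vanishes on all nonempty words.

By Proposition \ref{primitive}, $W$ agrees with some $\sW^\kappa$ in length one. If they agree in lengths less than $n$, where $n\ge2$, then their difference in length $n$ satisfies \eqref{skew} and has no weight zero part. Hence it is zero. This proves surjectivity and the last statement.

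The weight zero part of the image of $(\kappa,\gamma)$ is $\Psi(\gamma)*\gamma^{-1}$. If $\gamma$ and $\gamma'$ give the same result, then $\Psi$ fixes $\gamma^{-1}*\gamma'$, and applying $\varepsilon'$ gives $\gamma=\gamma'$. Finally, $\kappa$ is read off in length one.
\end{proof}

\subsection{Vector-valued weight functions}

We now fix a field $K\supset\CC$ and a point $\tau\in(K^\times)^n$. In this subsection all modules are irreducible, pointed and regular at $\tau$. Vectors attached to them are assumed to be preserved by isomorphisms. Put $\beta_I=\sum_{k\in I}\alpha_{i_k}$.

\begin{theorem}\label{th2}
Suppose that the coordinates of $\tau$ of each colour are distinct. For every $V$ and $I\subset\{1,\dots,n\}$, let $b_{I,V}\in V\ot K$ be a vector of weight $\wt v-\beta_I$, with $b_{\emptyset,V}=v$. Assume that, for every $I$, these vectors obey the rule \eqref{Brule} at $z=\tau$ whenever $V\ot V'$ is irreducible. Then there are $\kappa_1,\dots,\kappa_n\in K$ such that
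$$
b_{I,V}=\prod_{k\in I}\kappa_k\cdot B_I(\tau)v\qquad\text{for all }I\text{ and }V.
$$
\end{theorem}

Take $K=\KK_n$, with its generators as the $\tau_k$. The theorem then says that any vector-valued weight function in the sense of \cite[Section 4.2]{EKP}, with the correct weights, equals $\sW^\kappa v$ on irreducible finite dimensional modules.

The coordinates are assumed distinct only because \eqref{Brule} has poles otherwise. By induction on $|I|$, the theorem follows from the next statement, applied to $b_{I,V}$ when $|I|=1$ and to the difference of the two sides when $|I|\ge2$. This statement holds for every $\tau\in(K^\times)^n$.

\begin{proposition}\label{pointwise}
Let $I\ne\emptyset$, and let $x_V\in V\ot K$ have weight $\wt v-\beta_I$. Assume that
\begin{equation}\label{skewV}
x_{V\ot V'}=v\ot x_{V'}+\prod_{k\in I}\lambda'(\tau_k)\cdot x_V\ot v'
\end{equation}
whenever $V\ot V'$ is irreducible. If $|I|\ge2$, then $x=0$. If $I=\{k\}$, then $x_V=\kappa f^+(\tau_k)v$, with $\kappa\in K$ independent of $V$.
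\end{proposition}

\begin{proof}
Fix a module $V_0$. Choose disjoint infinite sets $Z_1,\dots,Z_r$ whose elements lie in pairwise distinct cosets of $q^\ZZ$, avoiding the cosets of the $\tau_k$ and the set $E$ of (R3). We use Subsection \ref{local} for the subword indexed by $I$, and write $B$ for $B_I$.

Let $\cT$ consist of all tensor products of modules $V_i(a)$, $a\in Z_i$, with at most one further factor $V_0$. By (R2) and (R3), these are irreducible and do not depend on the order of the factors. They are regular at $\tau$ by \eqref{Brule} in one variable.

For $V\in\cT$, let $\cS_V$ be the space of functions $\xi(Bv)$. By (R1) and Proposition \ref{functional}(i), the formula $\ell_V(\xi(Bv))=\xi(x_V)$ defines a linear map $\cS_V\to K$. Suppose that $T\ot V\in\cT$. Then \eqref{extreme} and \eqref{skewV} show that $\cS_V\subset\cS_{T\ot V}$ and that $\ell_{T\ot V}$ extends $\ell_V$. Up to isomorphism, any two members of $\cT$ are right tensor factors of a third. So the $\ell_V$ glue to a linear map $\ell$ on $\cS=\bigcup\cS_V$.

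Using $V\ot V_i(a)$ in the same formulas gives $\Phi_{i,a}\cS\subset\cS$ and $\ell(\Phi_{i,a}F)=\Phi_{i,a}(\tau)\ell(F)$. By Lemma \ref{cramer}, $\ell$ extends to an $\cO$-linear map $\cO\cS\to K$, where $\cO$ acts on $K$ by evaluation at $\tau$. We have $\cO\cS\subset\cI$ by Proposition \ref{functional}(iii). By \eqref{iterate} and Lemma \ref{chain}, equality holds.

Let $|I|\ge2$. By \eqref{skewV}, the value of $x$ on a tensor product is a sum of terms in which only one factor differs from $v$. So it is killed by $\xi_{\pi,\ba}$. Thus $\ell$ kills the generators of $\cI$, and $x_{V_0}=0$.

Let $I=\{k\}$. Then $\cI=\cO$, so $\ell(F)=\kappa F(\tau)$. The constant $\kappa$ is determined by any module $V_{i_k}(a)$, $a\in Z_{i_k}$. The same sets $Z_i$ can be used for any two choices of $V_0$, so $\kappa$ does not depend on $V_0$.
\end{proof}

\subsection{Arbitrary coproduct rules}

We finally drop the rule \eqref{Brule}, together with the parameters in it. Fix $Z$ and $\Omega$ as in Subsection \ref{global}. Let $\cP_Z$ be the category of pointed modules for which all poles of the $f_i^+(z)v$ lie in $Z$. It contains the $V_i(a)$ with $a\in Z$, and it is closed under tensor products.

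A \emph{natural vector} $x$ of weight $\beta$ assigns to each $V\in\cP_Z$ a vector $x_V\in V$ of weight $\wt v-\beta$, compatibly with morphisms. In particular $x_V\in\Uqgp v$. We call $x$ \emph{normalized} if
\begin{equation}\label{norm}
(v^*\ot\id)\,x_{V\ot V'}=x_{V'}\qquad\text{for all }V,V'.
\end{equation}
We say that $x$ has a \emph{finite coproduct} if there are finitely many natural vectors $x'_s,x''_s$ such that $x_{V\ot V'}=\sum_sx'_{s,V}\ot x''_{s,V'}$ for all $V,V'$.

\begin{proposition}\label{duality}
The set $\cS$ of all functions $\xi(Bv)$, with $V\in\cP_Z$ and $\xi\in V^*$, is a nonzero $\cR$-submodule of $\cM_n$. The formula $\xi(x_V)=\ell(\xi(Bv))$ is a bijection between linear forms $\ell$ on $\cS$ and normalized natural vectors $x$ of weight $\beta$. Under it,
\begin{equation}\label{translate}
(\xi\ot v'^*)\,x_{V\ot V'}=\ell\big(\Phi_{\lambda'}\,\xi(Bv)\big).
\end{equation}
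\end{proposition}

\begin{proof}
Given $\xi_1\in V_1^*$ and $\xi_2\in V_2^*$, set
$$
V=(V_2\ot V_1)\oplus(V_1\ot V_2),\quad v=(v_2\ot v_1,\,v_1\ot v_2),\quad\xi=(v_2^*\ot\xi_1,\,v_1^*\ot\xi_2).
$$
The two summands have the same highest weight, so $V\in\cP_Z$. By \eqref{extreme}, $\xi(Bv)=\xi_1(Bv_1)+\xi_2(Bv_2)$. Hence $\cS$ is a vector space. It is an $\cR$-module by \eqref{extreme} and Lemma \ref{generate}, and it lies in $\cM_n$ by Proposition \ref{functional}. It is nonzero by \eqref{iterate} and Lemmas \ref{chain} and \ref{wheel}, applied to algebraically independent $\tau_k$.

Let $x$ be normalized. The projections of $V$ onto its summands are morphisms, so $\xi(x_V)=\xi_1(x_{V_1})+\xi_2(x_{V_2})$. Thus the pairs $(\xi(Bv),\xi(x_V))$, over all $V$ and $\xi$, form a vector space. By (R1) and Proposition \ref{functional}(i), $\xi(Bv)=0$ implies $\xi(x_V)=0$. So this space is the graph of a linear form $\ell$.

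Conversely, any $\ell$ defines a natural vector, since $Bv$ is preserved by morphisms. Both \eqref{norm} and \eqref{translate} follow from \eqref{extreme}.
\end{proof}

\begin{theorem}\label{th3}
Let $\chi$ be any complex valued function on $\cP_Z$. Let $\mathcal E_\chi$ be the space of normalized natural vectors of weight $\beta$ such that
$$
(\id\ot v'^*)\,x_{V\ot V'}=\chi(V')\,x_V\qquad\text{for all }V,V'.
$$
\begin{itemize}
\item[(i)] We have $\mathcal E_\chi\ne0$ if and only if $\chi(V')=\prod_k\lambda'_{i_k}(\tau_k)$ for some $\tau\in\Omega^n$. This point is unique up to colour preserving permutations.
\item[(ii)] Suppose that all $\tau_k\ne0,\infty$. If $\tau$ contains no wheel, then $\mathcal E_\chi$ is the line spanned by $B(\tau)v$. If it contains a wheel, then $\dim\mathcal E_\chi\ge2$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{translate}, the condition says that $\ell(\Phi_{\lambda'}F)=\chi(V')\ell(F)$. The $\Phi_{\lambda'}$ lie in $\cR$ and generate it. So a nonzero $\ell$ defines a character of $\cR$, that is, a point $\tau$. Let $\mathfrak m$ be its maximal ideal. Then
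$$
\mathcal E_\chi\simeq(\cS/\mathfrak m\cS)^*.
$$
The module $\cS$ is nonzero, finitely generated and torsion free. By Nakayama's lemma this space is nonzero for every $\tau$, which proves (i).

In (ii), the localization of $\cR$ at $\mathfrak m$ is $\cO$. That of $\cS$ is $\cI$, by Proposition \ref{functional}(iii), formula \eqref{iterate} and Lemma \ref{chain} with $Z_i=Z$. So $\dim\mathcal E_\chi$ is the minimal number of generators of $\cI$. If there is no wheel, then $\cI=\cO$ and $\ell$ is a multiple of evaluation at $\tau$.

If there is a wheel, then $\cI$ is proper by Proposition \ref{functional}(iv). By Lemma \ref{wheel}, every zero of $\cI$ near $\tau$ contains a wheel, and such points form a set of codimension at least two. Hence $\cI$ is not principal.
\end{proof}

\begin{theorem}\label{th4}
A normalized natural vector of weight $\beta$ has a finite coproduct if and only if it is a finite linear combination of Laurent coefficients of $Bv$ at points of $\Omega^n$, with constant coefficients.
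\end{theorem}

\begin{proof}
Let $x$ correspond to $\ell$, and suppose that $x$ has a finite coproduct. As $V'$ varies, the natural vectors $V\mapsto(\id\ot v'^*)x_{V\ot V'}$ stay in the span of the $x'_s$. By \eqref{translate}, they correspond to the forms $F\mapsto\ell(\Phi_{\lambda'}F)$. The $\Phi_{\lambda'}$ are closed under products, so they span $\cR$. Lemma \ref{finite} now shows that $\ell$ is a combination of Laurent coefficients.

Conversely, let $\ell$ be such a combination. Apply Lemma \ref{finite} to the form $DF\mapsto\ell(F)$ on $D\cS\subset\cM_{2n}$. It shows that $x_V$ is also a fixed combination of Laurent coefficients of $DBv$. By \eqref{Brule}, $DB(v\ot v')$ is a finite sum of terms
$$
(\text{a fixed polynomial})\cdot B_{I_1}v\ot\Big(\prod_{k\in I_1}\lambda'(z_k)\cdot B_{I_2}v'\Big).
$$
The orders of the poles at infinity are bounded independently of $V$ and $V'$. So each Laurent coefficient of such a term is a fixed finite combination of tensor products of Laurent coefficients of the two factors. These are natural vectors.
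\end{proof}

\section{Examples}

\emph{One variable.} Theorem \ref{th1} gives
$$
W_{(i)}=\kappa_if_i^+(z)+\gamma_{(i)}(C^2z)\,\psi_i^+(Cz)-\gamma_{(i)}(z).
$$
In Theorem \ref{th4}, the point $\infty$ contributes the vectors $f_i[m]v$ with $m>0$, and the point $0$ contributes those with $m\le0$. Every other $\tau\in\Omega$ contributes $f_i^+(\tau)v$ and its derivatives.

\medskip
\emph{Parameters at infinity.} Let $r\ge2$, let $\theta$ be the highest root, and let $e_{\alpha_0},k_{\alpha_0}$ be the Chevalley generators at the affine node. In $\Uqgp$ we have $k_{\alpha_0}^{-1}=k_\theta$. The element $y=e_{\alpha_0}k_{\alpha_0}^{-1}$ has standard coproduct $1\ot y+y\ot k_\theta$. So $x_V=yv$ is a nonzero solution of \eqref{skewV} with $\beta_I=\theta$ and all $\tau_k=\infty$. Thus Proposition \ref{pointwise} fails at infinity. We have not computed $\dim\mathcal E_\chi$ in general when some $\tau_k$ equal $0$ or $\infty$.

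\medskip
\emph{The normalization.} Condition \eqref{norm} cannot be omitted from Theorem \ref{th4}, even if the coefficients of the combination are allowed to depend on $V$. Let $\mathfrak g=\mathfrak{sl}_2$, $a\in Z$ and $\mu=\lambda^{1,a}$. In any pointed module of highest weight $\mu^m$, the vector $v$ generates a copy of $V_1(a)^{\ot m}$, because this irreducible module is the Weyl module \cite{CH}. Let $v_{p,p'}$ be its basis vector with $f_1[0]v$ in the positions $p<p'$.

Put $x_V=\sum_pv_{p,p+1}$ on these modules, and $x_V=0$ for all other highest weights. This is a natural vector. Its coproduct has three terms, since the adjacent pair lies to the left of the cut, to the right of it, or across it.

By \eqref{Brule}, the coefficient of $v_{1,p}$ in $Bv$ is killed by $(T-\mu(z_1)^{-1})(T-\mu(z_2)^{-1})$, where $T$ shifts $p$ by one. The function $\mu$ has no zeros or poles on $\Omega$. So finitely many given Laurent coefficients satisfy a common recurrence in $p$, which is independent of $m$ and has nonzero constant term. For $x$ the corresponding sequence is $1,0,0,\dots$, and it violates this recurrence when $m$ is large.

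\end{document}
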